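\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\dimh}{\dim_\mathrm{H}}
\newcommand{\step}[2]{\par\medskip\noindent Step #1: \emph{#2.} }

\begin{document}
\title[Short proofs of expander and incidence estimates]{Short proofs of discretised polynomial expander and incidence estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
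We give short proofs of two theorems of Demeter and O'Regan: the discretised $4/3$ expansion bound for $x(x+y)$, and an incidence bound for Katz--Tao families of tubes and squares with Katz--Tao shadings. Both are obtained from the two-ends Furstenberg inequality of Wang and Wu by passing to one extremal subgraph of the incidence graph. The argument also removes an additive term from the incidence bound.
\end{abstract}
\maketitle

\section{Introduction}
This note reproves the two main results of \cite{DO26} by a common method. The only incidence theorem we quote is the inequality of Wang and Wu \cite{WW}, on which the original proofs also rest.

\subsection{Expander results}
Let $f(x,y)=x(x+y)$. Elekes and R\'onyai \cite{ER} showed that a real bivariate polynomial expands finite Cartesian products unless it has a special additive or multiplicative form. The exponent $4/3$ for this problem is due to Raz, Sharir and Solymosi \cite{RSS}, and Solymosi and Zahl \cite{SZ} raised it to $3/2$. In the discretised setting Raz and Zahl \cite{RZ} obtained a small power gain, and Demeter and O'Regan reached $4/3$ for the polynomial $f$.

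We work with exponents satisfying
\begin{equation}\label{eq.range}
0<s,t\le 1,\qquad s+t+\min\{s,t\}\le 2.
\end{equation}
This covers the range $0<s,t\le 2/3$ of \cite[Theorem 1.2]{DO26}, as well as the larger range of \cite[Proposition 3.1]{DO26}.

\begin{theorem}\label{thm.exp}
Assume \eqref{eq.range} and let $\e>0$. Suppose that $A\subset[1/2,1]$ is a $(\de,s,\de^{-\e})$-set and $B\subset[1/2,1]$ is a $(\de,t,\de^{-\e})$-set. Then every $\cP\subset A\times B$ with $\#\cP>\de^{\e}\#A\#B$ satisfies
\[
N_\de(f(\cP))\gtrsim_\e \de^{7\e}\de^{-2(s+t)/3}.
\]
\end{theorem}

The same argument gives the dimension estimate of \cite[Theorem 1.3]{DO26}.

\begin{theorem}\label{thm.dim}
Assume \eqref{eq.range}. If $A,B\subset\R$ are Borel sets with $\dimh A=s$ and $\dimh B=t$, then $\dimh f(A\times B)\ge 2(s+t)/3$.
\end{theorem}

As in \cite{RSS,DO26}, we interpret the solutions of $f(a,b)\approx f(a',b')$ as incidences. The difficulty is that many pairs $(a,a')$ near the diagonal represent essentially the same object. In \cite{DO26} these objects are sorted by multiplicity, their spacing is found by a perturbative analysis of a quadratic equation, and the quasi-product incidence theorem of \cite{DO25} is applied. That theorem, which extends one of Demeter and Wang \cite{DW}, is derived from \cite{WW} by induction on scales. We keep the repetitions instead, and prove an incidence bound that allows them. The spacing then follows from two one-line identities. Neither the quasi-product theorem nor any uniformisation of $A$ and $B$ is needed.

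\subsection{An incidence estimate}
The second result is \cite[Theorem 1.4]{DO26}. There the bound for $s>1/2$ has the further term $\de^{-s/2}(\#\T+\#\PP)$, which turns out to be unnecessary.

\begin{theorem}\label{thm.inc}
Let $0\le s\le 2/3$. Let $\T$ and $\PP$ be $(\de,2s)$-KT sets of $\de$-tubes and of $\de$-squares in $[0,1]^2$. Suppose that the squares of $\PP$ meeting any one tube of $\T$ form a $(\de,s)$-KT set, and that so do the tubes of $\T$ meeting any one square of $\PP$. Then the number $I(\T,\PP)$ of intersecting pairs satisfies
\[
I(\T,\PP)\les
\begin{cases}
\de^{-3s/4}(\#\T\#\PP)^{1/2}& \text{if } s\le 1/2,\\
\de^{-(s-s^2/2)}(\#\T\#\PP)^{1/2}& \text{if } s>1/2.
\end{cases}
\]
\end{theorem}

To use \cite{WW} here, one needs the two-ends property for tubes and for squares at the same time. The seventeen-step proof in \cite{DO26} secures this through seven successive refinements and contractions of the incidence graph. We replace them with one choice: a subgraph that maximises a density weighted by two lengths. Since this choice is symmetric in points and lines, both two-ends properties follow from it, and so do the degree bounds.

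Several ingredients are borrowed. The anisotropic rescaling, and the way the resulting inequalities are combined in Section \ref{sec.inc}, come from \cite{DO26}; the same rescaling appears in \cite{CPZ}. Maximising mass divided by a small power of length is the usual form of Wolff's two-ends reduction \cite{Wolff,Tao}, normally carried out on one tube at a time. Passing to a subgraph of maximal density to control degrees is a familiar device in combinatorics; see for instance the maximal subgraphs in \cite{KLL}. Definition \ref{def.type} below is modelled on the rectangular Katz--Tao condition of \cite{DO25}. For a different treatment of multiplicities in a related energy problem, by random colouring, see \cite{LPS}.

\subsection{Definitions and notation}
We write $N_\de$ for the $\de$-covering number. Constants in $\lesssim$ may depend on fixed exponents and intervals, and on implicit constants in the hypotheses. The notation $X\les Y$ means that $X\lesssim_\eta\de^{-\eta}Y$ for every $\eta>0$.

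A $\de$-separated set $A$ is a \emph{$(\de,s,K)$-set} if each ball of radius $r\ge\de$ contains at most $Kr^s\#A$ of its points. Other finite families may have repeated elements, and $\#$ always counts with multiplicity. Such a multiset is \emph{$(\de,s,K)$-KT} if each ball of radius $r\ge\de$ contains at most $K(r/\de)^s$ of its elements. We omit $K$ when $K\lesssim1$. Squares are represented by their centres, and tubes by their axes. A line of bounded slope, $y=mx-c$, is represented by the point $(m,c)$.

\begin{definition}
A \emph{$\de$-configuration} is a bipartite graph $G\subset P\times T$, where the ``points'' $P$ and the ``lines'' $T$ are finite multisets in $\R^2$. We require that the first coordinates of each of $P$ and $T$ lie in an interval of length $1$, and that
\begin{equation}\label{eq.edge}
|y+c-mx|\lesssim\de\quad\text{for every edge } ((x,y),(m,c))\in G.
\end{equation}
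We say that $G$ has \emph{$(\de,s,K)$-KT shadings} if, for each line, the first coordinates of its neighbours form a $(\de,s,K)$-KT multiset.
\end{definition}

\begin{definition}\label{def.type}
In a $\de$-configuration, $T$ has \emph{type $(\alpha,\beta,K)$} if
\[
\#\{(m,c)\in T:\ m\in I,\ c-x_0m\in J\}\le K(|I|/\de)^\alpha(|J|/\de)^\beta
\]
whenever $x_0$ is the first coordinate of a point of $P$ and $I,J$ are intervals with $\de\le|J|\le|I|$.
\end{definition}

Condition \eqref{eq.edge} is symmetric in $(x,y)$ and $(m,c)$. Exchanging $P$ and $T$ therefore gives another configuration, called the \emph{dual}. The type of $P$ is defined by means of the dual.

A subgraph $H\subset G$ is identified with its set of edges. We denote by $P(H)$ and $T(H)$ the points and lines that lie on an edge of $H$.

\section{Auxiliary results}
Our input is the following theorem. It builds on the solution of the Furstenberg set problem \cite{OS,RW}; see also \cite{OWY} for another proof.

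\begin{theorem}[{\cite[Theorem 1.5]{WW}}]\label{thm.WW}
Let $0<\tau<2$, $\sigma=\min\{\tau,2-\tau\}$ and $0<\e_2<\e_1<1$. Let $T$ be a $\de$-separated $(\de,\tau)$-KT set of lines with $|m|,|c|\lesssim1$. For each $\ell\in T$ let $Z(\ell)$ be a $(\de,\sigma,K)$-KT set of at least $N\geq 1$ squares of the $\de$-grid, lying in a fixed bounded region and within $O(\de)$ of $\ell$. Suppose that no ball of radius $\de^{\e_1}$ meets more than $\de^{\e_2}\#Z(\ell)$ of these squares. Then
\[
N^{3/2}\#T\lesssim_{\e_1,\e_2}\de^{-2\e_1}K^{1/2}\de^{-\tau/2}\,\#\bigcup_{\ell\in T}Z(\ell).
\]
\end{theorem}

The statement in \cite{WW} is in terms of area. To obtain the one above, take $\lambda\sim N\de$ and $\varepsilon=\e_1$ there, and change the scale and the ambient region by constant factors.

The homogeneity of this inequality allows both points and lines to be repeated.

\begin{lemma}\label{lem.multi}
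Let $\tau,\sigma$ be as above, let $0<\e<1$ and $0<\De\le1$, and let $N\geq1$ be an integer. Let $G\subset P\times T$ be a $\De$-configuration with all first coordinates in $[-1,1]$. Assume that $T$ is $(\De,\tau,K_1)$-KT and that the shadings are $(\De,\sigma,K_2)$-KT. Assume also that each line has at least $N$ neighbours, of which $\lesssim\De^{\e^2}N$ have first coordinate in any given interval of length $\De^\e$. Then
\[
N^{3/2}\#T\lesssim_\e\De^{-3\e}K_1K_2^{1/2}\De^{-\tau/2}\#P.
\]
\end{lemma}

\begin{proof}
Group the lines by the integer part of $c$. A point has neighbours in $O(1)$ groups, so it suffices to treat one non-empty group together with its neighbours. After a vertical translation, all coordinates are then $O(1)$. If $\De\gtrsim_\e1$, the claim follows from $\#T\lesssim_\e K_1$, $N\lesssim_\e K_2$ and $N\le\#P$. So let $\De$ be small, and put $\Lambda=\log(1/\De)$.

\step{1}{Repeated lines}
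We use a standard greedy selection. Let $T'\subset T$ be maximal subject to having at most $2^{j\tau}$ elements in each square of the $2^j\De$-grid, for all $j\ge0$. By maximality, every element of $T$ lies in such a square containing at least $2^{j\tau}/2$ elements of $T'$. The maximal squares with this property are disjoint, and each contains $\lesssim K_12^{j\tau}$ elements of $T$. Hence $\#T'\gtrsim\#T/K_1$. The set $T'$ is $(\De,\tau)$-KT, and after passing to a fixed proportion of it we may assume that it is $\De$-separated.

\step{2}{Repeated points}
For each $\ell\in T'$ keep exactly $N$ neighbours. They occupy $O(1/\De)$ squares of the $\De$-grid, so at least half of them lie in squares that contain $\gtrsim\De N$ of them. This leaves $O(\Lambda)$ dyadic values for the number of kept neighbours in a square. Hence there is one $M\ge1$ such that, for $\gtrsim\#T'/\Lambda$ lines $\ell$, the set $Z(\ell)$ of squares containing between $M$ and $2M$ kept neighbours satisfies
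\[
\#Z(\ell)\gtrsim N/(M\Lambda).
\]
Each $Z(\ell)$ is $(\De,\sigma,O(K_2/M))$-KT. A ball of radius $\De^\e$ meets $\lesssim\De^{\e^2}N/M$ of its squares, which is at most $\De^{\e^2/2}\#Z(\ell)$ for small $\De$. The union of the $Z(\ell)$ has at most $\#P/M$ squares. Theorem \ref{thm.WW} now gives
\[
\Big(\frac N{M\Lambda}\Big)^{3/2}\frac{\#T}{K_1\Lambda}\lesssim_\e\De^{-2\e}\Big(\frac{K_2}M\Big)^{1/2}\De^{-\tau/2}\,\frac{\#P}M,
\]
and the powers of $M$ cancel.
\end{proof}

We come to the main step. For $0<\theta<1$, define the density of a non-empty subgraph $H$ by
\[
\lambda_\theta(H)=\frac{\#H}{\#T(H)^{\theta}\,\#P(H)^{1-\theta}}.
\]

\begin{proposition}\label{prop.key}
Let $G\subset P\times T$ be a non-empty $\de$-configuration, and let $0<\theta,\e<1$. There are a non-empty $H\subset G$ and lengths $L,L'\in[\de,1]$ with the following properties.
\begin{enumerate}
\item[(a)] The first coordinates of $P(H)$ and $T(H)$ lie in intervals of lengths $L$ and $L'$ respectively, and $\lambda_\theta(G)\le\de^{-\e}\lambda_\theta(H)$.
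\item[(b)] Suppose that $T$ has type $(\alpha,\beta,K_1)$ with $\tau=\alpha+\beta\in(0,2)$, and that $G$ has $(\de,s,K_2)$-KT shadings with $s\le\min\{\tau,2-\tau\}$. Then
\[
\frac{\#H^3}{\#T(H)\,\#P(H)^2}\lesssim_\e\de^{-6\e}K_1^2K_2\,\de^{-\tau}L^{\beta-\alpha}(L')^{\tau-s}.
\]
\item[(c)] Statement \textup{(b)} also holds for the dual configuration, with the same $H$ and with $L,L'$ exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $(H,L,L')$ \emph{admissible} if $H\subset G$ is non-empty, $L,L'\le1$ are powers of $2$ with $LL'\ge\de$, and the first coordinates of $P(H)$ and $T(H)$ lie in intervals of lengths $L$ and $L'$. Among the finitely many admissible triples, choose one that maximises
\[
\lambda_\theta(H)\,(LL')^{-\e}.
\]
Comparison with $(G,1,1)$ gives (a). The same triple is a maximiser for the dual configuration with $1-\theta$ in place of $\theta$, so it suffices to prove (b). Put
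\[
n=\#T(H),\qquad D=\#H/n,\qquad \De=\de/(LL')\in[\de,1].
\]
Neighbours are taken in $H$ from now on.

\step{1}{Degrees}
Every line of $T(H)$ has at least $\theta D$ neighbours. This is clear if $n=1$. Otherwise, deleting a line with $d$ neighbours leaves an admissible triple, so maximality gives
\[
\#H-d\le(1-1/n)^\theta\#H\le\#H-\theta D.
\]

\step{2}{Two ends}
Let $k$ be the largest power of $2$ with $k\le\De^{-\e}$. Cut the interval of length $L$ into disjoint intervals $I_1,\dots,I_k$ of length $L/k$. Assign each line $\ell$ to an interval over which it has the most neighbours, and let $d^*(\ell)$ be the number of these neighbours. Let $H_i$ consist of the edges whose point lies over $I_i$ and whose line is assigned to $I_i$.

The graphs $H_i$ have no vertices in common. If $H_i$ is non-empty then $(H_i,L/k,L')$ is admissible, because $k\le1/\De$, and hence $\lambda_\theta(H_i)\le k^{-\e}\lambda_\theta(H)$. By H\"older's inequality,
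\[
\sum_\ell d^*(\ell)=\sum_i\#H_i\le k^{-\e}\lambda_\theta(H)\sum_i\#T(H_i)^\theta\#P(H_i)^{1-\theta}\le k^{-\e}\#H.
\]
So at least $n/2$ lines satisfy $d^*(\ell)\le2k^{-\e}D$. Each of these lines has $\lesssim\De^{\e^2}D$ neighbours over any interval of length $\De^\e L\le L/k$.

\step{3}{Rescaling}
Let $x_0$ and $m_0$ be the first coordinates of some point and some line of $H$, and apply the maps
\begin{align*}
(x,y)&\mapsto\Big(\frac{x-x_0}L,\ \frac{y-m_0x}{LL'}\Big),\\
(m,c)&\mapsto\Big(\frac{m-m_0}{L'},\ \frac{c-x_0m+x_0m_0}{LL'}\Big).
\end{align*}
They divide $y+c-mx$ by $LL'$. Thus $H$ becomes a $\De$-configuration with first coordinates in $[-1,1]$.

Let $r\ge\De$. For the lines mapped into a ball of radius $r$, the quantities $m$ and $c-x_0m$ lie in intervals of lengths $2rL'$ and $2rLL'\geq\de$. The number of these lines is therefore
\[
\lesssim K_1(rL'/\de)^\alpha(rLL'/\de)^\beta=K_1L^{-\alpha}(r/\De)^\tau.
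\]
The number of neighbours of a line over a rescaled interval of radius $r$ is
\[
\lesssim K_2(rL/\de)^s=K_2(L')^{-s}(r/\De)^s\le K_2(L')^{-s}(r/\De)^{\min\{\tau,2-\tau\}}.
\]
Apply Lemma \ref{lem.multi}, with $N=\lceil\theta D\rceil$, to the lines found in Step 2. Squaring the result gives
\[
\#H^3/n=D^3n^2\lesssim_\e\de^{-6\e}K_1^2L^{-2\alpha}K_2(L')^{-s}(LL'/\de)^\tau\,\#P(H)^2,
\]
which is (b).
\end{proof}

\section{Proofs of expander results}
When the two exponents in each type agree, Proposition \ref{prop.key} gives a bound of Szemer\'edi--Trotter form.

\begin{lemma}\label{lem.ST}
Let $0<s\le\min\{2t,2-2t\}$. Let $G\subset P\times T$ be a $\de$-configuration in which $P$ has type $(s,s,K_P)$ and $T$ has type $(t,t,K_T)$. Then
\[
\#G^3\les K_PK_T^2\,\de^{-2t}\,\#T\,\#P^2.
\]
\end{lemma}

\begin{proof}
On the neighbours of a line $(m,c)$, the quantity $y-mx$ lies in an interval of length $O(\de)$. So the shadings are $(\de,s,O(K_P))$-KT. Apply Proposition \ref{prop.key} with $\theta=1/3$ and $\alpha=\beta=t$. The left side of (b) is $\lambda_{1/3}(H)^3$, and $L^{\beta-\alpha}(L')^{2t-s}\le1$. The claim now follows from (a), as $\e$ is arbitrary.
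\end{proof}

Theorems \ref{thm.exp} and \ref{thm.dim} are both consequences of the following energy estimate.

\begin{proposition}\label{prop.energy}
Assume \eqref{eq.range}. Let $U,V$ be compact intervals, with $|V|\le1$, such that neither $a$ nor $2a+b$ vanishes for $(a,b)\in U\times V$. Let $A\subset U$ be a $(\de,s,K_A)$-KT multiset and let $B\subset V$ be a $(\de,t,K_B)$-KT multiset. Then the number $E$ of solutions of
\begin{equation}\label{eq.sol}
|f(a,b)-f(a',b')|\lesssim\de,\qquad a,a'\in A,\quad b,b'\in B,
\end{equation}
satisfies $E\les K^2\de^{-4(s+t)/3}$, where $K=K_AK_B$.
\end{proposition}

\begin{proof}
Both partial derivatives of $f$ have size $\sim1$ on $U\times V$. Hence any three variables in \eqref{eq.sol} determine the fourth up to $O(\de)$, and $|b-b'|\lesssim|a-a'|+\de$.

\step{1}{Elementary cases}
By the first observation,
\[
E\lesssim K^2\min\{\de^{-s-2t},\de^{-2s-t}\}.
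\]
This suffices if $s\ge2t$ or $t\ge2s$, so assume that $s\le2t$ and $t\le2s$. The solutions with $|a-a'|\le\de$ number $\lesssim K^2\de^{-s-t}$. Now $a$ and $a'$ have the same sign, and \eqref{eq.sol} is symmetric in $(a,b)$ and $(a',b')$. It therefore remains to bound, for each of $O(\log(1/\de))$ values $\de\le r\lesssim1$, the number of solutions with
\begin{equation}\label{eq.r}
r<|a'|-|a|\le2r.
\end{equation}

\step{2}{The configuration}
Let $P$ be the multiset containing, for each $(a,a')\in A^2$ satisfying \eqref{eq.r}, the point
\[
(x,y)=\Big(\frac a{a'},\ \frac{a'^2-a^2}{a'}\Big).
\]
Let $T$ be the multiset of pairs $(b,b')\in B^2$ with $|b-b'|\le Cr$, for a large constant $C$. We have $0<x<1$ and
\[
y+b'-bx=\frac{f(a',b')-f(a,b)}{a'}.
\]
So the solutions being counted are the edges of a $\de$-configuration $G\subset P\times T$. Moreover,
\[
\#P\lesssim K_A^2\de^{-2s}r^s,\qquad\#T\lesssim K_B^2\de^{-2t}r^t.
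\]

\step{3}{The types}
Choosing first $b$ and then $b'$ shows that $T$ has type $(t,t,O(K_B^2))$. We claim that $P$ has type $(s,s,O(K_A^2r^{-s}))$. Let $m_0\in V$, and suppose that $x\in I$ and $y-m_0x\in J$, where $\de\le|J|\le|I|$. We use the identities
\[
y=a'(1-x^2),\qquad y-m_0x=a'-\frac{f(a,m_0)}{a'}.
\]
Both $x$ and $y$ vary by $O(|I|)$, and $1-x^2\sim r$. So the first identity confines $a'$ to an interval of length $O(|I|/r)$. Once $a'$ is fixed, the second confines $a$ to an interval of length $O(|J|)$. Hence there are $\lesssim K_A^2r^{-s}(|I|/\de)^s(|J|/\de)^s$ such points, as claimed.

\step{4}{Conclusion}
By \eqref{eq.range}, either $s+2t\le2$ or $2s+t\le2$. In the first case Lemma \ref{lem.ST} gives
\[
\#G^3\les(K_A^2r^{-s})K_B^4\,\de^{-2t}\,\#T\,\#P^2\lesssim K^6\de^{-4(s+t)}r^{s+t}.
\]
In the second case we apply it to the dual configuration and get
\[
\#G^3\les K_B^2(K_A^2r^{-s})^2\,\de^{-2s}\,\#P\,\#T^2\lesssim K^6\de^{-4(s+t)}r^{2t-s}.
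\]
Both powers of $r$ are $O(1)$, and summing over $r$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exp}]
Proposition \ref{prop.energy} applies with $U=V=[1/2,1]$, $K_A=\de^{s-\e}\#A$ and $K_B=\de^{t-\e}\#B$. It gives
\[
E\les\de^{-4\e}\de^{2(s+t)/3}(\#A\#B)^2.
\]
By Cauchy--Schwarz, $N_\de(f(\cP))\gtrsim\#\cP^2/E\gtrsim_\e\de^{7\e}\de^{-2(s+t)/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dim}]
Fix $0<s'<s$ and $0<t'<t$; these exponents also satisfy \eqref{eq.range}. Frostman's lemma gives non-zero measures $\mu,\nu$, supported on compact subsets of $A,B$, with $\mu(I)\le|I|^{s'}$ and $\nu(I)\le|I|^{t'}$ for all intervals $I$. They have no atoms, so their supports contain points $a_0\ne0$ and $b_0\ne-2a_0$ respectively. Restrict $\mu$ and $\nu$ to intervals $U$ and $V$ centred at these points, short enough for Proposition \ref{prop.energy} to apply.

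Partition $U$ into intervals $I$ of length $\sim\de$, and take $\lceil\mu(I)/\de\rceil$ copies of one point from each. The resulting multiset is $(\de,s',O(\de^{s'-1}))$-KT. Do the same for $\nu$. If $\omega$ is the image of $\mu\times\nu$ under $f$, then Proposition \ref{prop.energy} yields
\[
(\omega\times\omega)\{(z,z'):|z-z'|\le\de\}\le\de^4E\les\de^{2(s'+t')/3}
\]
for all small $\de$. So $\iint|z-z'|^{-\gamma}\,d\omega(z)\,d\omega(z')<\infty$ for all $0<\gamma<2(s'+t')/3$. Since $\omega$ is supported on a compact subset of $f(A\times B)$, this set has dimension at least $2(s'+t')/3$. Let $s'\to s$ and $t'\to t$.
\end{proof}

\section{Proof of Theorem \ref{thm.inc}}\label{sec.inc}
If $s=0$, all degrees in the incidence graph are $O(1)$ and the result is immediate. Let $s>0$. Splitting $\T$ into four parts and using the symmetries of the square, we may assume that all slopes lie in $[0,1]$. The intersecting pairs then form a $\de$-configuration $G\subset P\times T$, which we may take to be non-empty. Both $G$ and its dual have $(\de,s)$-KT shadings.

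Put $\alpha=\min\{2s,1\}$. The parallelogram in Definition \ref{def.type} lies in a ball of radius $O(|I|)$, and it is also covered by $O(|I|/|J|)$ balls of radius $|J|$. Using the first fact if $s\le1/2$ and the second otherwise, we see that $T$ and $P$ both have type $(\alpha,2s-\alpha,O(1))$.

Take $H,L,L'$ from Proposition \ref{prop.key} with $\theta=1/2$, and write $\lambda=\lambda_{1/2}(H)$. As $s\le2/3$, we have $s\le\min\{2s,2-2s\}$, so (b) and (c) both apply. Their product is
\begin{equation}\label{eq.one}
\lambda^6\lesssim_\e\de^{-12\e}\de^{-4s}(LL')^{3s-2\alpha}.
\end{equation}
On the other hand, by (a) each line of $H$ has $\lesssim(L/\de)^s$ neighbours in $H$, and each point has $\lesssim(L'/\de)^s$. Therefore
\begin{equation}\label{eq.two}
\lambda^2=\frac{\#H}{\#T(H)}\cdot\frac{\#H}{\#P(H)}\lesssim\de^{-2s}(LL')^s.
\end{equation}
Raise \eqref{eq.two} to the power $(2\alpha-3s)/s\ge0$ and multiply by \eqref{eq.one}. The lengths cancel, leaving
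\[
\lambda^{4\alpha/s}\lesssim_\e\de^{-12\e}\de^{2s-4\alpha}.
\]
Since $4\alpha/s\ge6$, part (a) now gives
\[
\#G\lesssim_\e\de^{-3\e}\de^{-(s-\frac{s^2}{2\alpha})}(\#T\#P)^{1/2}.
\]
The exponent $s-s^2/(2\alpha)$ equals $3s/4$ for $s\le1/2$, and $s-s^2/2$ for $s>1/2$. As $\e$ is arbitrary, the theorem follows. \qed

\begin{remark}
The length $L$ enters Proposition \ref{prop.key}\textup{(b)} through the factor $L^{\beta-\alpha}$. For the product-like families of Section 3 we have $\alpha=\beta$, so nothing is lost when $L$ is small. A general $(\de,2s)$-KT family with $s\le2/3$ is only guaranteed a type with $\alpha>\beta$, and the resulting loss has to be balanced against \eqref{eq.two}. This balance produces the exponents in Theorem \ref{thm.inc}. The argument does not decide whether they are sharp.
\end{remark}

\end{document}
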